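# Particle yield ratio correlations that are robust against non-binomial detector losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** In relativistic heavy-ion collisions, a fluctuation observable is usually called robust if it is unchanged by binomial losses with a constant efficiency. Real efficiencies depend on occupancy and vary between events. In this paper, forward-backward correlations between yield ratios, and between a ratio and the mean transverse momentum, are put in a form that also withstands losses with an arbitrary unknown distribution, provided these additional losses treat all tracks of a window alike. The only remainder comes from events with almost no recorded reference tracks and is exponentially small. The construction extends to all orders and is complete. Its remainder cannot be eliminated, and no rational function of ordinary multiplicity moments has the same robustness. Momentum-dependent efficiency and misidentification are included in closed form. With embedded tracks as the reference, the same identity corrects all multiplicity moments without a response matrix.

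## 1 Introduction

Fluctuations of particle yields carry information about the initial state of a heavy-ion collision and about the phase structure of the matter formed in it [1]. The signals are small, so they must be separated from volume fluctuations and from the response of the detector.

Altsybeev [2] proposed two observables for this purpose: the correlation between yield ratios in two separated windows, and the correlation between a ratio in one window and the mean transverse momentum in the other. For large multiplicities he approximated them by combinations of second moments, which are insensitive to volume fluctuations and to a constant efficiency. The dependence of efficiency on occupancy is named there as a source of bias but is not treated.

This dependence matters, especially at higher orders. In the example of Bzdak, Holzmann and Koch [3], an efficiency slope of $-4\times10^{-4}$ per particle shifts the ratio of the fourth to the second proton cumulant by about 30%.

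In this article, existing observables are reviewed first, and it is shown that none built from ordinary moments is immune to such losses. Exact versions of the two correlation coefficients of Ref. [2] which have this immunity are then introduced. Finally, the method is extended to arbitrary multiplicity moments. All results are analytic.

## 2 Robust observables and their limits

Relative fluctuations of two species $a$ and $b$ in one window are commonly measured with $\nu_{\rm dyn}$ [4]. For a forward and a backward window, Ref. [2] defines

$$
b_{\rm corr}=\frac{\langle r^Fr^B\rangle}{\langle r^F\rangle\langle r^B\rangle}-1,\qquad r=\frac{n_a}{n_b},
\tag{1}
$$

and approximates it by

$$
\nu_{\rm FB}=\frac{\langle n_a^Fn_a^B\rangle}{\langle n_a^F\rangle\langle n_a^B\rangle}
+\frac{\langle n_b^Fn_b^B\rangle}{\langle n_b^F\rangle\langle n_b^B\rangle}
-\frac{\langle n_a^Fn_b^B\rangle}{\langle n_a^F\rangle\langle n_b^B\rangle}
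-\frac{\langle n_b^Fn_a^B\rangle}{\langle n_b^F\rangle\langle n_a^B\rangle}.
\tag{2}
$$

For $N_s$ independent identical sources, $\nu_{\rm FB}=\nu^s_{\rm FB}/\langle N_s\rangle$, where the superscript $s$ refers to one source. Strongly intensive quantities [5] remove the dependence on $N_s$ altogether. They were extended to higher orders in Refs. [6, 7], and Andronov [8] recently gave a complete basis of them for two windows.

Binomial losses can be corrected at any order [9]. Beyond the binomial case, one inverts the response matrix [3], uses its moments [10], or models the efficiency event by event [11]. Each of these methods needs a description of the response.

We use the following model, in which the non-binomial part of the response is unknown. The acceptance is divided into disjoint windows $w$, and the detector acts in two steps.

1. Each particle $i$ is *findable*, independently of the others, with probability $c_i>0$. This is a fixed function of its species and momentum, describing decays, absorption and similar effects.
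2. A subset of the findable particles is *recorded*. Given the true event, the findable set and the state of the detector, the probability of a subset depends only on how many of its members lie in each window.

The numbers recorded in step 2 may have any joint distribution and may depend on the event in any way. The model therefore includes every efficiency of the form $c_i\,g_w$, where $g_w\le1$ depends on occupancy, pile-up or run conditions. It also includes hypergeometric and beta-binomial responses and saturation. Events are assumed to be selected with a separate detector, and events with empty windows are kept.

The quantity $\nu_{\rm FB}$ is not invariant in this model. If $g_F$ and $g_B$ fluctuate independently of the event, each term of (2) is multiplied by $\langle g_Fg_B\rangle/\langle g_F\rangle\langle g_B\rangle$. No other combination of moments avoids the problem. Below, $n^{[k]}=n(n-1)\cdots(n-k+1)$.

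**Proposition 1.** *Let $\Phi$ be a rational function of finitely many joint multiplicity moments. Let each particle be kept with probability $1-t\gamma(n)$, where $n$ is the total multiplicity and $0\le\gamma\le1$. If $d\Phi/dt=0$ at $t=0$ for every $\gamma$ and every ensemble on which $\Phi$ is defined, then $\Phi$ is constant.*

*Proof.* Write $\Phi$ through the factorial moments $F_k=\langle\prod_i n_i^{[k_i]}\rangle$ with $1\le|k|\le Q$, where $|k|=\sum_i k_i$. Let $J$ be their number. Choose multiplicity vectors $z_0,\dots,z_J$ with different totals such that the square matrix $(z_j^{[k]})$, $0\le|k|\le Q$, is invertible. Such vectors exist, with arbitrarily large entries, because the determinant times the differences of the totals is a non-zero polynomial.

Give these vectors probabilities $\pi_j>0$. As the $\pi_j$ vary, the moments fill an open set. Taking $\gamma=1$ at the total of $z_j$ and $\gamma=0$ elsewhere gives $dF_k/dt=-|k|\pi_jz_j^{[k]}$. These $J+1$ vectors span the space of moments. Hence the gradient of $\Phi$ vanishes on an open set, and $\Phi$ is constant. ∎

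This applies to $\nu_{\rm dyn}$, to $\nu_{\rm FB}$ and to the observables of Refs. [5–8]. The direct coefficient (1) does not help either. It is undefined at $n_b=0$, and for $n_b\ge2$ the deletion of one random particle multiplies the expectation of $n_a/n_b$ by $1+1/[(n_a+n_b)(n_b-1)]$.

## 3 Correlations between shifted ratios of yields

In this section the ratio $r$ and its powers are replaced by

$$
R=R_1=\frac{n_a}{n_b+1},\qquad
R_k=\frac{n_a^{[k]}}{(n_b+1)(n_b+2)\cdots(n_b+k)} .
\tag{3}
$$

The counterparts of $b_{\rm corr}$ and $\nu_{\rm dyn}$ are

$$
\beta=\frac{\langle R^FR^B\rangle}{\langle R^F\rangle\langle R^B\rangle}-1,\qquad
\nu_R=\frac{\langle R_2\rangle}{\langle R_1\rangle^2}-1 .
\tag{4}
$$

The shifted denominator is known in statistics. It appears in Chapman's capture-recapture estimator [12], at second order in Seber's estimate of its variance [13], and in a supermartingale used by Barber and Candès [14]. The sampling identity (7) below is the elementary fact behind these results. Here it is applied to correlators of any order, in several windows, with an unknown response.

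### 3.1 Robustness to detector losses

In each window, declare some particles to be *reference* particles, for example the pions. Fix orders $q_w\ge0$, and let $I$ run over ordered lists of distinct particles with $q_w$ members in window $w$. Let $K_w(I)$ count the particles of window $w$ that are reference particles or members of $I$. For a function $f$ of the species and momenta in $I$, define the event-wise correlator

$$
T[f]=\sum_I\frac{f(I)}{\prod_w K_w(I)^{[q_w]}} .
\tag{5}
$$

The denominator never vanishes. If the reference species is $b$ and $f$ selects species $a$, then $T$ is a product of the quantities $R_k$. If all particles are reference particles, $T$ is the event average over particles, pairs and so on, as used for transverse-momentum correlations [15].

We write $T_{\rm true}$, $T_{\rm fnd}$ and $T_{\rm rec}$ for (5) evaluated on the true, findable and recorded particles. Let $\chi=1$ if some window has fewer than $q_w$ recorded reference particles, and $\chi=0$ otherwise.

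**Theorem 1.** *Let all reference particles of window $w$ have $c_i=s_w$. Put $f_c(I)=f(I)\prod_{i\in I}c_i/s_{w(i)}$, where $w(i)$ is the window of particle $i$. For every ensemble with finite averages, every detector of Sec. 2 and every $f\ge0$,*

$$
0\le\langle T_{\rm true}[f_c]\rangle-\langle T_{\rm rec}[f]\rangle
\le\big\langle\chi\,\big(T_{\rm true}[f_c]+T_{\rm fnd}[f]\big)\big\rangle .
\tag{6}
$$

*For $f$ of either sign, the absolute value of the difference is bounded by the right side evaluated with $|f|$.*

*Proof.* Fix a list $I$, and let $A_w$ be the set of $K_w$ particles counted by $K_w(I)$. Suppose that a random subset is retained, with $K_w'$ members in $A_w$, and that all choices within the $A_w$ are equally likely once the $K_w'$ are given.

The list $I$ then survives with probability $\prod_wK_w'^{[q_w]}/K_w^{[q_w]}$. If it survives, its new denominator in (5) is $\prod_wK_w'^{[q_w]}$. These factors cancel unless one of them is zero, so

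$$
\mathbb E\left[\frac{\mathbf 1\{I\text{ survives}\}}{\prod_wK_w'^{[q_w]}}\right]
=\frac{P(K_w'\ge q_w\text{ for all }w)}{\prod_wK_w^{[q_w]}} ,
\tag{7}
$$

whatever the joint distribution of the $K'_w$.

Consider step 2, and condition on the information $H$ consisting of the true event, the findable set and the detector state. The recorded set is symmetric under permutations within each window, so (7) applies. Since $A_w$ contains all findable reference particles, $K_w'<q_w$ implies $\chi=1$. Summing over $I$ gives

$$
0\le T_{\rm fnd}[f]-\mathbb E\big(T_{\rm rec}[f]\,\big|\,H\big)\le T_{\rm fnd}[f]\,P(\chi=1\,|\,H).
\tag{8}
$$

Now consider step 1 for a fixed true event. The term of $I$ vanishes unless all its members are findable, and in that case its value depends only on the other reference particles. We may therefore replace $c_i$ by $s_{w(i)}$ for $i\in I$, at the price of the factor $\prod_{i\in I}c_i/s_{w(i)}$.

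After this replacement, all of $A_w$ is thinned with one probability, and (7) applies again. The inequality $K_w'<q_w$ requires fewer than $q_w$ findable reference particles. The replacement does not change the probability of that outcome, and in the actual detector that outcome implies $\chi=1$. Thus

$$
0\le T_{\rm true}[f_c]-\mathbb E\big(T_{\rm fnd}[f]\,\big|\,\text{event}\big)\le T_{\rm true}[f_c]\,P(\chi=1\,|\,\text{event}).
\tag{9}
$$

Averaging and adding (8) and (9) gives (6). A signed $f$ is split into its positive and negative parts. ∎

The response of step 2 enters (6) only through $\chi$, and the fraction $\langle\chi\rangle$ is measured directly. For bounded $f_c$, $f$ and multiplicities, the remainder is at most $\langle\chi\rangle$ times a polynomial in the largest multiplicity. In general, the Cauchy–Schwarz inequality bounds it by $\langle\chi\rangle^{1/2}$ times the root mean square of the bracket in (6).

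Suppose, for instance, that each window contains at least $N_0$ reference particles, and that for a given event and detector state they are recorded independently with probability at least $\varepsilon_0$. Then

$$
\langle\chi\rangle\le\sum_wP\big({\rm Bin}(N_0,\varepsilon_0)<q_w\big),
$$

which falls exponentially with $N_0$.

For yield ratios, let $c_a$ and $c_b$ be constant within each window. This restriction is lifted in Sec. 4. Theorem 1 gives

$$
\langle R_k^FR_l^B\rangle_{\rm rec}
=\Big(\frac{c_a^F}{c_b^F}\Big)^{k}\Big(\frac{c_a^B}{c_b^B}\Big)^{l}
\langle R_k^FR_l^B\rangle_{\rm true}\,(1-d_{kl}),
\tag{10}
$$

where the relative remainder $d_{kl}\ge0$ is bounded by (6). The efficiencies cancel in the normalized coefficient:

$$
1+\beta_{\rm rec}=(1+\beta_{\rm true})\,\frac{1-d_{11}}{(1-d_{10})(1-d_{01})}.
\tag{11}
$$

They cancel in the same way in $\nu_R$ and in the normalized moments of every order. Neither the efficiencies nor the response need to be known, and no expansion in small fluctuations has been made.

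### 3.2 Completeness and the size of the remainder

There is no further freedom in the choice of such ratios. Allow several non-reference species $a_1,\dots,a_d$, and for a multi-index $k$ put

$$
R_k=\frac{n_b!}{(n_b+|k|)!}\prod_in_{a_i}^{[k_i]} .
$$

Call a function $G$ of the multiplicities *loss-neutral* if deleting a random particle from a window leaves its expectation unchanged whenever that window contains a reference particle.

**Theorem 2.** *A function $G$ is loss-neutral if and only if it is a linear combination of the products $\prod_wR^w_{k_w}$. The coefficients are unique, and only finitely many terms are non-zero in any event. If, in addition, binomial thinning of each non-reference species merely multiplies the expectation of $G$ by a constant, then $G$ is proportional to a single product.*

*Proof.* Let a window contain $n$ particles, with $n_b\ge1$. Deleting a particle of species $a_i$ changes $R_k$ by $-k_iR_k/n_{a_i}$. Deleting a reference particle changes it by $|k|R_k/n_b$. The mean change is $(-|k|+|k|)R_k/n=0$, so all the products are loss-neutral.

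Conversely, neutrality expresses the value of $G$ at any configuration containing a reference particle through its values with one particle fewer. By induction, $G$ is fixed by its values at $n_b^w=0$ for all $w$. There the products are non-zero multiples of products of falling factorials. Newton's forward-difference formula expands any function of non-negative integers uniquely in these, with finitely many terms at each point.

Finally, thinning species $a_i$ with probability $c$ multiplies the expectation of $R_k$ by $c^{k_i}$. By uniqueness of the coefficients, a common factor is possible only if each index takes a single value. ∎

Next we ask whether some other analysis could avoid the remainder. Let the forward window contain $N$ particles, each of species $a$ with probability $y\le p<1$ and of species $b$ otherwise. The value of $y$ may fluctuate. Let the detector record exactly $m$ of these particles, with $1\le m<N$, and the whole backward window.

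Summing the binomial distribution gives

$$
\mathbb E(R_{\rm true}|y)=y+\dots+y^N,\qquad \mathbb E(R_{\rm rec}|y)=y+\dots+y^m,
$$

so the relative remainder of the shifted ratio is at most $p^m$.

**Theorem 3.** *There are two ensembles of this kind with identical recorded distributions, for which $\beta_{\rm true}$ has opposite signs and*

$$
|\beta_{\rm true}|\ge\tfrac12(1-p)(p/4)^m .
\tag{12}
$$

*Every function of the recorded distribution therefore errs by at least this amount on one of them.*

*Proof.* We use the moment-matching method [16]. Take the nodes $y_j=\frac p2\big(1+\cos\frac{j\pi}{m+1}\big)$, $j=0,\dots,m+1$. Give them weights $(-1)^j/(m+1)$, halved at the two ends, and denote the weighted sum by $\Lambda$.

By discrete orthogonality of the Chebyshev polynomials, $\Lambda$ annihilates all polynomials of degree at most $m$ and equals 1 on the Chebyshev polynomial of degree $m+1$ for $[0,p]$. Hence $\Lambda(y^{m+1})=2(p/4)^{m+1}$. It follows that $\Lambda$ is a positive multiple of the divided difference at these nodes, so $\Lambda(y^k)\ge0$ for all $k$.

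The positive and negative weights each have total size $1/2$. Doubling them gives two probability distributions $\pi_\pm$ with the same first $m$ moments. The corresponding means $A_\pm$ of $y+\dots+y^N$ satisfy

$$
A_+-A_-\ge p\,(p/4)^m,\qquad A_++A_-\le 2p/(1-p).
$$

Let $\sigma=\pm1$ with equal probabilities. Put $n_a^B=1+\sigma$, keep $n_b^B$ fixed, and draw $y$ from $\pi_\sigma$. Then $\beta_{\rm true}=(A_+-A_-)/(A_++A_-)$, which obeys (12). Interchanging $\pi_+$ and $\pi_-$ reverses its sign. The recorded distribution is unchanged, because its probabilities are polynomials in $y$ of degree at most $m$. ∎

An exponentially small error is thus the best possible behaviour, although the base of the exponential in (12) is smaller than the one attained by $R$.

### 3.3 What the coefficient measures

Consider first a thermal picture. The state of an event consists of volumes $V^F,V^B$ and densities $\rho_a,\rho_b$ in each window, with an arbitrary joint distribution. For a given state, the four multiplicities are independent Poisson variables with means $V\rho$.

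A Poisson variable with mean $\lambda$ satisfies $\mathbb E\,n^{[k]}=\lambda^k$ and $\mathbb E[n!/(n+k)!]=\lambda^{-k}P(n\ge k)$. Therefore

$$
\langle R_k^FR_l^B\rangle=\Big\langle\Big(\frac{\rho_a^F}{\rho_b^F}\Big)^k\Big(\frac{\rho_a^B}{\rho_b^B}\Big)^l\,P\big(n_b^F\ge k,\ n_b^B\ge l\,\big|\,\text{state}\big)\Big\rangle .
\tag{13}
$$

Apart from the last factor, the volumes drop out, even if they differ between the windows and are correlated with the densities. Thus $\beta$ measures the correlation of the density ratios. By comparison, $\nu_{\rm FB}$ retains a factor $\langle V^FV^B\rangle/\langle V^F\rangle\langle V^B\rangle$ even when the volumes are independent of the densities.

The azimuthal windows of Ref. [2] contain about 13 pions. For a Poisson mean of 13, the relative remainder of $\langle R\rangle$ is $e^{-13}\approx2\times10^{-6}$.

Consider next $N_s\ge1$ independent identical sources, whose multiplicities have positive means $\mu$ and finite moments of all orders. At fixed $N_s$, write each multiplicity as $N_s\mu(1+\delta)$. The $\delta$'s have zero mean, second moments of order $N_s^{-1}$, and third and fourth moments of order $N_s^{-2}$.

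By Markov's inequality, events with some $|\delta|>1/2$ are rarer than any power of $1/N_s$. They can be neglected because $R\le n_a$. For the remaining events, Taylor's formula gives

$$
\frac R{r_0}=1+\delta_a-\delta_b+\delta_b^2-\delta_a\delta_b-\frac1{N_s\mu_b}+\dots,\qquad r_0=\frac{\mu_a}{\mu_b}.
$$

The omitted terms are cubic in $\delta$, proportional to $\delta/N_s$, or bounded by a constant times $\delta^4+N_s^{-2}$. Their mean is $O(N_s^{-2})$. The same holds in the expansion of $R^FR^B$. With constants $\alpha^F,\alpha^B$ that depend only on the source,

$$
\mathbb E(R|N_s)=r_0\Big[1+\frac\alpha{N_s}+O(N_s^{-2})\Big],
$$

$$
\mathbb E(R^FR^B|N_s)=r_0^Fr_0^B\Big[1+\frac{\alpha^F+\alpha^B+\nu^s_{\rm FB}}{N_s}+O(N_s^{-2})\Big].
$$

Average over $N_s$ and use $\langle N_s^{-1}\rangle^2\le\langle N_s^{-2}\rangle$. The same calculation applies to $\nu_R$ through the identity $R_2=R_1^2-(R_1+R_2)/(n_b+1)$. The result is

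$$
\beta=\nu^s_{\rm FB}\langle N_s^{-1}\rangle+O(\langle N_s^{-2}\rangle),\qquad
\nu_R=\nu^s_{\rm dyn}\langle N_s^{-1}\rangle+O(\langle N_s^{-2}\rangle).
\tag{14}
$$

The new coefficients therefore measure the same source properties as the old ones. In this model $\beta/\nu_R$ is free of the distribution of $N_s$ only at leading order. Exact independence is obtained in Sec. 5.

## 4 Correlations between a yield ratio and the mean transverse momentum

Take all particles of the forward window as reference particles, with $q_F=1$ and $f=p_{\rm T}$. Then (5) is the event mean $\overline p$, set to zero for an empty window. For a flat efficiency, Theorem 1 shows that

$$
\beta^{\overline p-r}=\frac{\langle\overline p^F R^B\rangle}{\langle\overline p^F\rangle\langle R^B\rangle}-1
\tag{15}
$$

obeys the same relation (11) as $\beta$.

In practice $c_i$ depends on momentum. Suppose that this dependence is known up to a common factor in each window, while step 2 remains unknown. Let $\theta_j=1$ for reference particles and $\theta_j=0$ otherwise. Choose $s_w>0$ no larger than the smallest $c$ of the reference particles in window $w$. On the recorded tracks, define

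$$
\widehat T[f]=\sum_I\frac{f(I)}{\prod_{i\in I}c_i}\ \prod_{w:\,q_w>0}\int_0^{s_w}\frac{v^{q_w-1}\,dv}{(q_w-1)!}\prod_{j\in w,\ j\notin I}\Big(1-\frac{v\,\theta_j}{c_j}\Big).
\tag{16}
$$

A common rescaling of $c$ and $s_w$ in a window leaves (16) unchanged.

**Proposition 2.** *The average $\langle\widehat T[f]\rangle$ equals $\langle T_{\rm true}[f]\rangle$ up to the remainder (6), evaluated for a detector that additionally keeps each reference track with probability $s_w/c_j$.*

*Proof.* Make the additional random choices in advance and include them in step 1. Every reference particle is then findable with probability $s_w$. The recorded part of the reduced findable set is still symmetric within each window. Theorem 1 therefore applies. We use it for $f$ multiplied by $s_w/c_i$ for each non-reference member of $I$, so that the function on the true side is $f$ itself.

It remains to average over the additional choices at fixed recorded tracks. Each reference member of $I$ survives with probability $s_w/c_i$, so every member of $I$ now carries this factor. If $m$ other reference tracks survive in a window, its weight in (5) is

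$$
\frac{m!}{(m+q)!}=\int_0^1\frac{u^{q-1}(1-u)^m}{(q-1)!}\,du ,
$$

the usual integral representation of a negative moment [17]. The average of $(1-u)^m$ is $\prod_{j\notin I}(1-us_w\theta_j/c_j)$. Substituting $v=s_wu$ gives (16). ∎

In particular, the two quantities to be inserted in (15) are

$$
\widehat p=\sum_i\frac{p_{{\rm T},i}}{c_i}\int_0^{s}dv\prod_{j\ne i}\Big(1-\frac v{c_j}\Big),\qquad
\widehat R=\sum_i\frac{\theta_i^a}{c_i}\int_0^{s}dv\prod_{j\ne i}\Big(1-\frac{v\,\theta_j^b}{c_j}\Big),
\tag{17}
$$

where $\theta^a$ and $\theta^b$ indicate the species. The probability $\langle\chi\rangle$ for one such window is again measurable. It equals $\langle\prod_j(1-s\theta_j/c_j)\rangle$.

Misidentification can be treated with track weights, as in the Identity Method [18]. Suppose that the recorded tracks carry independent identification signals $x$ with known densities $\phi_a(x)$ at each momentum. If these densities are square integrable and linearly independent, put

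$$
W_a(x)=\sum_{a'}(\mathcal G^{-1})_{aa'}\phi_{a'}(x),\qquad \mathcal G_{aa'}=\int\phi_a\phi_{a'}\,dx .
$$

The mean of $W_a$ is 1 for species $a$ and 0 for the other species. Expand the species dependence of (16) in indicators, and replace each $\theta^a_j/c_j$ by $W_a(x_j)/c_a(p_j)$. Every track occurs at most once in each product, so averaging over the signals restores (16) exactly. The correction thus applies to the ratios themselves, whereas in Ref. [2] it applies to the moment approximation.

## 5 Multiplicity moments with embedded reference tracks

The reference particles need not come from the collision. Suppose that a fixed number $M_w$ of simulated tracks is embedded in window $w$ of every event before reconstruction. Let each window contain one species, and let it be narrow enough for the detector to treat its real and embedded tracks alike. All losses then belong to step 2, and they may differ arbitrarily between species.

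Denote by $N_w$ the true number of real particles. Denote by $n_w$ and $m_w$ the recorded numbers of real and embedded tracks.

**Theorem 4.** *For all orders $q_w$ and any such detector,*

$$
0\le\Big\langle\prod_wN_w^{[q_w]}\Big\rangle-\Big\langle\prod_w n_w^{[q_w]}\prod_{j=1}^{q_w}\frac{M_w+j}{m_w+j}\Big\rangle\le\Big\langle\chi\prod_wN_w^{[q_w]}\Big\rangle,
\tag{18}
$$

*where $\chi=1$ if $m_w<q_w$ in some window and $\chi=0$ otherwise.*

*Proof.* Take the embedded tracks as the reference, and let $f$ select lists of real particles. Then

$$
T_{\rm true}=\prod_w\frac{N_w^{[q_w]}M_w!}{(M_w+q_w)!},\qquad
T_{\rm rec}=\prod_w\frac{n_w^{[q_w]}m_w!}{(m_w+q_w)!}.
$$

Step 1 is absent, so only (8) is needed. Average it and multiply by $\prod_w(M_w+q_w)!/M_w!$. ∎

The binomial correction factor $\varepsilon^{-q}$ is thus replaced by the event-wise factor $\prod_{j=1}^q(M+j)/(m+j)$. For one window and $q=1$ this is Chapman's estimator [12]. The extra occupancy caused by the embedded tracks introduces no further bias, because the response in step 2 is arbitrary. For wide windows, one uses (16) with the embedded tracks as the reference.

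The remainder is now under the control of the experimenter. Suppose that, for a given event and detector state, embedded tracks are found independently with probability at least 0.7. For $M=30$ and $q\le4$, the relative remainder per window is at most $P({\rm Bin}(30,0.7)\le3)<2\times10^{-11}$.

Equation (18) supplies all joint factorial moments. It therefore corrects $\nu_{\rm dyn}$, $\nu_{\rm FB}$, net-proton cumulants and the strongly intensive quantities of Refs. [5–8]. The latter keep their exact independence of the source-number distribution and, up to the remainder in (18), become independent of the detector response as well. Proposition 1 is not contradicted, since the $m_w$ are additional data.

The price is one reconstruction with embedding per event, together with some statistical noise. At a fixed recorded fraction $\varepsilon$, the count $n$ is hypergeometric with variance close to $\varepsilon(1-\varepsilon)NM/(N+M)$. Linearizing the estimate of $N$ gives the approximate variance $N(1-\varepsilon)(1+N/M)/\varepsilon$. For $M=N$ this is twice the variance of the ordinary binomial correction.

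## 6 Summary and outlook

In this article, the ratio–ratio and ratio–momentum correlations of Ref. [2] were given a form that needs no small-fluctuation approximation and is defined in every event. The new coefficients are unchanged by binomial losses combined with an arbitrary unknown response that is symmetric within each window, up to an exponentially small remainder. No non-constant rational function of ordinary moments has this robustness. The shifted ratios span all loss-neutral functions of the multiplicities, and no method can make the worst-case error fall faster than exponentially.

Closed formulas were obtained for momentum-dependent efficiency and for misidentification. With embedded reference tracks, the same identity corrects multiplicity moments of every order without a response matrix.

The assumption of symmetry within a window is essential. Fake tracks, migration between windows, and merging that singles out physically correlated close pairs are not covered. Resonance decays and conservation laws contribute to the new coefficients as they do to the old ones. The accuracy of the symmetry assumption and the statistical cost in a specific experiment have not been studied here and require a detector simulation.
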